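\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=0.86in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{asmp}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\hfill\ensuremath{\Box}}
\numberwithin{equation}{section}

\title[A converse to Burke's Theorem]{A converse to Burke's Theorem for infinite Brownian particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

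\begin{document}

\begin{abstract}
Infinite Brownian particle systems with hierarchical skew-symmetric interactions have a one-parameter family of quasi-stationary measures of product form. We prove that, for uniformly elliptic noise and nonlinear forces with (possibly infinite) limits at infinity, every tempered quasi-stationary measure is a mixture of these. The potential need not be convex or concave, and no monotonicity, reversibility or translation invariance is assumed. For bounded forces the classification covers all quasi-stationary measures. We also prove two convergence theorems without monotonicity: a long chain turns any stationary input of admissible speed into a Brownian motion, and spatially ergodic initial conditions relax, outside a set of times of density zero, to the product measure with the same mean spacing. The main tool is an estimate on the velocity of the extrema of the particle configuration in terms of the entropy production.
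\end{abstract}

\maketitle

\section{Introduction}

Explicit equilibria of product form underlie much of what is known about infinite Brownian particle systems. They occur in rank-based models (see \cite{PP}, \cite{ST}), in Brownian queues in tandem and the semi-discrete polymer (see \cite{OY}), in systems with asymmetric collisions (see \cite{BBR}), and in the non-integrable diffusions for which Kardar-Parisi-Zhang behavior has been established (see \cite{DGP}, \cite{LNS}, and \cite{KSZ} for lattice analogues). Building on work of O'Connell and Ortmann \cite{OO}, Shkolnikov \cite{Sh} constructed such equilibria for a large class of infinite systems and proved a version of Burke's Theorem for them. Any such construction leaves two questions. Are there other equilibria? Is the system driven towards the known ones?

\medskip

Existing answers to questions of this type rely on additional structure. For \textit{monotone} dynamics one can use couplings. This gives the classifications for exclusion and zero range processes (\cite{Li}, \cite{An}, \cite{BLM}), the KPZ equation (\cite{JRS}, \cite{DS}) and half-space last passage percolation (\cite{DSY}), the results of \cite{BB} on rank-based models, and the convergence theorems of \cite{MP}, \cite{BM}, \cite{CLP}. For \textit{reversible} dynamics in low dimensions the free energy method shows that stationary measures produce no entropy (\cite{HS}, \cite{Fr}). For \textit{translation invariant} measures that method needs no reversibility (see e.g. \cite{FFL}), but it identifies the long time limits only as unspecified mixtures. To our knowledge, neither question has been answered in the generality below for a conservative system that is driven and not monotone.

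\medskip

This paper treats both questions for the systems of \cite{Sh}. These are given by the stochastic differential equations (SDEs)
\begin{equation}\label{sde}
\dd X_k(t)=\dd B_k(t)+\mu_k\,\dd t+\sum_{l=k}^{k+d-1} r_{lk}\,U'\big(Y_l(t)\big)\,\dd t,\qquad Y_k:=X_k-X_{k+1},\qquad k\in\nn.
\end{equation}
The $B_k$ are Brownian motions with $\langle B_k,B_l\rangle(t)=a_{kl}\,t$, and the drifts $\mu_k$ are eventually constant. After a change of the frame of reference we may assume that $\mu_k=0$ for $k\ge k_0$. We put $r_{lk}=0$ unless $k\le l<k+d$, and
\[
\tilde a_{kl}:=a_{kl}+a_{(k+1)(l+1)}-a_{(k+1)l}-a_{k(l+1)},\qquad \tilde r_{kl}:=r_{lk}-r_{l(k+1)}.
\]
Our assumption on the coefficients is the skew-symmetry condition of \cite{Sh}, with non-degeneracy strengthened to uniform ellipticity.

\begin{asmp}\label{asmpA}
For all $k,l\in\nn$,
\begin{equation}\label{skew}
r_{kk}=1,\qquad \tilde r_{kl}+\tilde r_{lk}=2\,\tilde a_{kl},\qquad r_{k1}=2\,(a_{1k}-a_{1(k+1)}).
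\end{equation}
In addition, there is a $c_0>0$ such that $c_0|v|^2\le\sum_{k,l}a_{kl}v_kv_l\le c_0^{-1}|v|^2$ for all finitely supported $v$.
\end{asmp}

\begin{rmk}\label{rmkA}
The basic example is $d=1$, $a_{kl}=\frac12\mathbf 1_{k=l}$. In general, the $r_{lk}=\sum_{j=k}^l\tilde r_{jl}$ are uniformly bounded. Since $a_{kl}\to0$ as $l\to\infty$, telescoping gives $2\sum_l\tilde a_{kl}=r_{k1}=\sum_l\tilde r_{lk}$. Therefore
\begin{equation}\label{rows}
\sum_l\tilde r_{kl}=0\qquad\text{and}\qquad \sum_l r_{lk}=2a_{11}=:\bar r>0,\qquad k\in\nn.
\end{equation}
We let $(\gamma_l)_{l\in\nn}$ be the solution of the triangular system $\sum_l r_{lk}\gamma_l=\mu_k$, $k\in\nn$ with $\gamma_l=0$ for $l\ge k_0$.
\end{rmk}

No convexity or growth condition is imposed on the potential.

\begin{asmp}\label{asmpU}
The function $U\in C^1(\rr)$ is not a quadratic polynomial. The limits $U'(\pm\infty)$ exist in $[-\infty,\infty]$, and the interval $\cI:=\big(U'(+\infty),U'(-\infty)\big)$ is non-empty.
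\end{asmp}

Whenever $\mathcal Z_\nu:=\int_\rr e^{2U(y)-2\nu y}\,\dd y$ is finite, set $\pi_\nu(\dd y)=\mathcal Z_\nu^{-1}e^{2U(y)-2\nu y}\,\dd y$. For $\nu\in\cI$ this measure has exponential tails, and its mean $\rho(\nu)$ is analytic and strictly decreasing in $\nu$. The function $\rho$ is not affine, since $\pi_\nu$ is not Gaussian. In this notation the product measures of \cite{Sh} read
\[
\Pi_\nu:=\bigotimes_{k=1}^\infty\pi_{\nu-\gamma_k},\qquad \nu\in\mathcal N:=\{\nu\in\rr:\ \mathcal Z_{\nu-\gamma_k}<\infty\text{ for all }k\}.
\]
We call a probability measure on $\rr^\nn$ \textit{quasi-stationary} if it is the law of $Y(t)$, for every $t\ge0$, for some weak solution of \eqref{sde}. Neither the Markov property nor uniqueness of the solution is required. We call the measure \textit{tempered} if, for some $\alpha>2$,
\begin{equation}\label{tempered}
\sup_{n\in\nn}\ \frac1n\sum_{k=1}^n\ev\,|U'(Y_k)|^\alpha<\infty.
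\end{equation}
Our main result is the following.

\begin{theorem}\label{thm1}
Under Assumptions \ref{asmpA} and \ref{asmpU}, every tempered quasi-stationary measure of \eqref{sde} is a mixture of the measures $\Pi_\nu$, $\nu\in\mathcal N$.
\end{theorem}

For bounded forces no condition on the measure remains.

\begin{corollary}\label{cor}
Suppose, in addition, that $U'$ is bounded. Then the quasi-stationary measures are exactly the mixtures of $\Pi_\nu$, $\nu\in\mathcal N$. For any weak solution of \eqref{sde}, from any initial condition, every weak limit point of $\frac1T\int_0^T\mathrm{Law}(Y(t))\,\dd t$ as $T\to\infty$ is such a mixture.
\end{corollary}

The method also gives two convergence theorems. Burke's Theorem says that a chain of particles in equilibrium turns a Brownian input into a Brownian output. We show that a long chain produces a Brownian output from \textit{any} input in a stationary regime. This was proved for exponential queues by Mountford and Prabhakar \cite{MP} and for Brownian queues with hard reflection by Cator, L\'opez and Pimentel \cite{CLP}, in both cases using monotonicity.

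\begin{theorem}\label{thm2}
Let Assumption \ref{asmpU} hold and let $U'$ be bounded and Lipschitz. Let $X_1$ be a continuous adapted process with $X_1(t)/t\to\bar\nu\in\cI$ in probability as $t\to\infty$, and let
\[
\dd X_k(t)=\dd B_k(t)+U'\big(Y_k(t)\big)\,\dd t,\qquad k=0,-1,-2,\ldots,
\]
with independent Brownian motions $B_k$ of variance $\frac12$. Suppose that the law of $(Y_k(t))_{k\le0}$ does not depend on $t$. Then, as $n\to\infty$, the law of $(Y_{-n+1},\ldots,Y_{-n+j})$ tends to $\pi_{\bar\nu}^{\otimes j}$ for every $j$, and $X_{-n}-X_{-n}(0)$ converges in law to a Brownian motion with drift $\bar\nu$ and variance $\frac12$.
\end{theorem}

The second convergence theorem concerns large times. It applies, for instance, to equally spaced particles.

\begin{theorem}\label{thm3}
Let Assumptions \ref{asmpA} and \ref{asmpU} hold, with $a_{kl}$ depending only on $k-l$, all $\mu_k=0$, and $U'$ Lipschitz. Let $(Y_k(0))_{k\in\nn}$ be a square integrable stationary ergodic sequence with mean $\rho(\bar\nu)$, $\bar\nu\in\cI$. Consider the unique solution of \eqref{sde} for which $\sup_k\ev\,Y_k(t)^2$ is locally bounded in $t$. Then, for every bounded continuous $F:\rr^\nn\to\rr$,
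\[
\lim_{T\to\infty}\frac1T\int_0^T\Big|\ev\,F(Y(t))-\int F\,\dd\Pi_{\bar\nu}\Big|\,\dd t=0.
\]
\end{theorem}

\begin{rmk}
Uniform ellipticity cannot be dropped from Theorem \ref{thm1} (see Example \ref{exOY}). We do not know whether $\alpha=2$ suffices in \eqref{tempered}, or whether the convergence in Theorem \ref{thm3} holds without an exceptional set of times.
\end{rmk}

The proofs start, as in \cite{HS}, \cite{Fr}, from the finiteness of the total entropy production. It implies that distant particles are in a local equilibrium whose parameter is random and varies slowly. In a driven system this does not end the argument, because such variations are transported and could carry entropy from infinity. To exclude them, we show that a smoothed minimum of $k\mapsto X_k+\rho(\nu)k$ moves at the velocity $\bar r\nu$, up to an error controlled by the entropy production. This replaces the comparison principle. It is a microscopic form of the test function inequalities for viscosity solutions \cite{CL}. In a stationary state all such minima have the same mean velocity. Comparing the minima for nested cones, and using that $\rho$ is not affine, we conclude that the local parameter is constant. This last step plays the role of Tartar's reduction of Young measures \cite{Ta}, whose stochastic version in \cite{FT} needs an artificially strengthened noise. Here the noise is left unchanged.

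\medskip

Section \ref{sec_class} states three propositions, deduces Theorem \ref{thm1} and Corollary \ref{cor} from them, and proves the first one. The other two, which contain the main ideas, are proved in Section \ref{sec_rig}. Section \ref{sec_conv} gives the proofs of Theorems \ref{thm2} and \ref{thm3}, and Section \ref{sec_ex} discusses examples.

\section{Classification}\label{sec_class}

Put $U_k(y)=U(y)+\gamma_ky$, so that the drift of $X_k$ is $b_k:=\sum_lr_{lk}U_l'(Y_l)$. With $\partial_k=\partial/\partial y_k$, condition \eqref{skew} shows that the generator of the spacings acts on cylinder functions by
\begin{equation}\label{gen}
\cL F=\sum_{k,l}\tilde r_{kl}\,\Big(U_l'(y_l)+\frac12\,\partial_l\Big)\,\partial_kF.
\end{equation}
We call a law \textit{invariant} if all $U'(Y_k)$ are square integrable and
\begin{equation}\label{inv}
\ev\,\cL F(Y)=0
\end{equation}
for all smooth compactly supported functions $F$ of finitely many coordinates. Spatial cutoffs, followed by the truncations $M\tanh(F/M)$, extend \eqref{inv} to all smooth cylinder functions with bounded first and second derivatives.

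\medskip

Let $\Lambda$ be an interval of integers and $Y_k$, $k\in\Lambda$ be random variables with $U'(Y_k)\in L^2$. We say that $\phi_k\in L^2$, $k\in\Lambda$ are \textit{effective forces} for them if
\begin{equation}\label{ibp}
\ev[\phi_k\,F(Y)]=\ev\Big[U_k'(Y_k)\,F(Y)+\frac12\,\partial_kF(Y)\Big],\qquad k\in\Lambda
\end{equation}
for all smooth compactly supported functions $F$ of finitely many coordinates in $\Lambda$. By cutoff and mollification, \eqref{ibp} extends to bounded $C^1$ cylinder functions with $\partial_kF(Y)\in L^1$. The constant $\nu$ is an effective force for every $k$ if and only if the law is $\bigotimes_{k\in\Lambda}\pi_{\nu-\gamma_k}$. Indeed, \eqref{ibp} then says that each finite-dimensional marginal, multiplied by $\prod_ke^{2\nu y_k-2U_k(y_k)}$, has zero distributional gradient. We measure the entropy production by
\[
\cD(i,j):=\sum_{i\le k<j}\ev\,(\phi_{k+1}-\phi_k)^2.
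\]
The first ingredient bounds it by a boundary term.

\begin{proposition}\label{prop1}
Consider an invariant law and $\Lambda=\{m,\ldots,N\}$. Then $Y_\Lambda=(Y_k)_{k\in\Lambda}$ has unique $\sigma(Y_\Lambda)$-measurable effective forces $\phi^\Lambda_k$. For $\nu\in\rr$, put $g_k=\phi_k^\Lambda-\nu$ for $k\in\Lambda$ and $g_{m-1}=g_{N+1}=0$. Then, with $C$ depending only on $c_0$ and $d$,
\begin{equation}\label{fisher}
\sum_{k=m}^{N+1}\ev\,(g_k-g_{k-1})^2\le C\sum_{l=N+1}^{N+d}\big\|\,\ev[U_l'(Y_l)-\nu\,|\,Y_\Lambda]\,\big\|_2^2.
\end{equation}
\end{proposition}

The other two ingredients do not refer to the dynamics. In both we assume that $U_k=U$ for the indices involved, and the $X_k$ are any random variables with $X_k-X_{k+1}=Y_k$. Given $m<N$, $\beta\ne0$ and $\nu_{m-1},\ldots,\nu_N\in\cI$, choose numbers $\psi_k$ with $\psi_{k+1}-\psi_k=\rho(\nu_k)$ and set
\begin{equation}\label{soft}
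G=-\frac1\beta\log\sum_{k=m}^Ne^{-\beta(X_k+\psi_k)},\qquad p_k=\frac{\partial G}{\partial X_k}.
\end{equation}
Thus, $G$ is a smoothed minimum of $X_k+\psi_k$ if $\beta>0$ and a smoothed maximum if $\beta<0$. The weights $p_k$ are positive functions of $Y_m,\ldots,Y_{N-1}$, and
\begin{equation}\label{weights}
\sum_{k=m}^Np_k=1,\qquad \frac{p_{k+1}}{p_k}=e^{\beta(Y_k-\rho(\nu_k))},\qquad |\partial_jp_k|\le|\beta|\,p_k.
\end{equation}
The next proposition is the key estimate. Its constants do not depend on the length of the window or on the law.

\begin{proposition}\label{prop2}
Let $\cK\subset\cI$ be compact. For all sufficiently small $|\beta|>0$ there are $C<\infty$ and $\theta>0$, depending only on $U$, $\cK$, $\beta$, with the following property. If $Y_{m-1},\ldots,Y_N$ have effective forces $\phi_k$ and all $\nu_k$ lie in $\cK$, then
\[
-\mathcal E-C\,\ev\big[p_N^\theta\,(1+|U'(Y_N)|)\big]\ \le\ \operatorname{sgn}(\beta)\,\ev\sum_{k=m}^Np_k\,(\phi_k-\nu_k)\ \le\ \mathcal E+C\,\ev\big[p_m^\theta\,(1+|U'(Y_{m-1})|)\big],
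\]
where $\mathcal E=2|\beta|+C\,\cD(m-1,N)^{1/2}+C\max_k|\nu_{k+1}-\nu_k|$.
\end{proposition}

The link with the dynamics is as follows. The difference $G-X_m$ is a function of the spacings with bounded first and second derivatives, and $\partial_j(G-X_m)=-\sum_{k>j}p_k$. If effective forces exist up to the index $N+d$, then \eqref{gen}, \eqref{ibp} and a summation by parts show that the mean velocity of $G$ is
\[
\ev[b_m+\cL(G-X_m)]=\ev\sum_kp_k\sum_lr_{lk}\,\phi_l.
\]
Hence, by Remark \ref{rmkA},
\begin{equation}\label{vel}
\Big|\,\ev[b_m+\cL(G-X_m)]-\bar r\,\ev\sum_{k=m}^Np_k\,\phi_k\,\Big|\le C\,\cD(m,N+d)^{1/2}.
\end{equation}

\smallskip

For the third ingredient, let $n\to\infty$ along a sequence. Suppose that for each $n$ we are given random variables $Y_n,\ldots,Y_{6n}$, whose law may depend on $n$, with effective forces such that
\begin{equation}\label{hyp}
\cD(n,6n)\to0,\qquad \sum_{k=n}^{6n}\ev\,U'(Y_k)^2\le Mn.
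\end{equation}
Let $J_n=\{3n,\ldots,4n-1\}$ and let $Q_n$ be the average over $x\in J_n$ of the laws of $(Y_{x+k})_{k\in\zz}$, with undefined coordinates set to zero. We regard $Q_n$ as a measure on the compact space $[-\infty,\infty]^\zz$. Fix $m\in(n,2n]$ and $N\in(5n,6n]$ with $\ev\,U'(Y_{m-1})^2\le M$ and $\ev\,U'(Y_N)^2\le M$.

\medskip

Given $\bar\nu\in\cI$, write $\bar\rho=\rho(\bar\nu)$. A \textit{profile} is a non-increasing sequence $(\nu_z)_{z\in\zz}$ in $\cI$ that takes finitely many values and satisfies $\nu_{-\infty}>\nu_0=\bar\nu>\nu_{+\infty}$. The function $\psi$ defined by $\psi(0)=0$, $\psi(z+1)-\psi(z)=\rho(\nu_z)$ is a rounded cone:
\begin{equation}\label{cone}
\psi(z)-\bar\rho z\ge\max(0,c|z|-C)\quad\text{for some }c>0,\ C<\infty.
\end{equation}
We write $G_x$ and $p^x_k$ for the quantities in \eqref{soft} formed with $\nu_{k-x}$ and $\psi(k-x)$.

\begin{proposition}\label{prop3}
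Assume \eqref{hyp} and let $Q$ be a limit point of $Q_n$.
\begin{enumerate}[(a)]
\item $Q$ is shift invariant and $U'(Y_0)\in L^2(Q)$. The conditional expectation $\nu^*$ of $U'(Y_0)$ given the shift invariant $\sigma$-algebra lies in the closure of $\cI$ almost surely.
\item Let $\bar\nu\in\cI$ and suppose that
\begin{enumerate}[(i)]
\item $\max_{n\le k\le6n}\pp\big(|X_k-X_n+\bar\rho(k-n)|>\epsilon n\big)\to0$ for every $\epsilon>0$;
\item for every profile and every $\beta>0$, one has $(G_x-X_x)/n\to0$ in probability for $x=3n$ and $x=4n$, and $\frac1n\sum_{x\in J_n}\ev\sum_kp_k^x\,\phi_k\to\bar\nu$.
\end{enumerate}
Then $Q=\pi_{\bar\nu}^{\otimes\zz}$ and $\nu^*=\bar\nu$.
\end{enumerate}
\end{proposition}

We first explain how the three propositions give the classification.

\medskip

\noindent\textbf{Proof of Theorem \ref{thm1}. Step 1.} Let $\rho^+(y)$ and $\rho^-(y)$ be the upper and lower limits of $(y_1+\cdots+y_n)/n$. By \eqref{tempered}, $\sum_kk^{-2}\,\ev\,(X_k(t)-X_k(0))^2<\infty$ for each $t$. Thus, $X_k(t)-X_k(0)=o(k)$ and $\rho^\pm(Y(t))=\rho^\pm(Y(0))$ almost surely. Multiplying It\^o's formula for $F(Y(t))$ by a bounded function $g$ of $(\rho^+,\rho^-)$ and taking expectations, we get $\ev[g(\rho^+,\rho^-)\,\cL F]=0$. We use this for a countable dense family of $F$ and apply Fatou's Lemma to \eqref{tempered}. It follows that almost every conditional law given $(\rho^+,\rho^-)$ is invariant and satisfies
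\begin{equation}\label{subseq}
\sum_{k=1}^{6n}\ev\,\big(1+|U'(Y_k)|\big)^\alpha\le Mn\quad\text{for some }M\text{ and infinitely many }n.
\end{equation}
It therefore suffices to show that an invariant law which satisfies \eqref{subseq}, and under which $\rho^\pm$ are deterministic, is one of the $\Pi_\nu$.

\medskip

\noindent\textbf{Step 2.} Take $\Lambda=\{1,\ldots,N\}$ and $\nu=0$ in Proposition \ref{prop1}. By \eqref{subseq} the right-hand side of \eqref{fisher} is bounded along a sequence $N\to\infty$. For fixed $k$, the variables $\phi_k^\Lambda$ form a martingale in $N$ by \eqref{ibp}, and \eqref{fisher} bounds this martingale in $L^2$. The limits $\phi_k$ are effective forces for $(Y_k)_{k\in\nn}$ with $\cD(1,\infty)<\infty$.

\medskip

Equation \eqref{inv} with $F=y_k$ shows that $\ev\,b_k$ does not depend on $k$. Denote its value by $\bar r\bar\nu$. Then \eqref{inv} and \eqref{vel} give, for all weights of the form \eqref{soft} with $m>k_0$,
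\begin{equation}\label{statvel}
\Big|\,\ev\sum_{k=m}^Np_k\,\phi_k-\bar\nu\,\Big|\le C\,\cD(m,\infty)^{1/2}.
\end{equation}
In the same way, $\ev\,U'(Y_k)=\ev\,\phi_k\to\bar\nu$ as $k\to\infty$.

\medskip

\noindent\textbf{Step 3.} Along the integers $n$ of \eqref{subseq}, condition \eqref{hyp} holds. Pass to a subsequence with $Q_n\to Q$. We claim that $\nu^*=\bar\nu$ almost surely under $Q$. The mean of $\nu^*$ is $\bar\nu$, so for $\bar\nu\notin\cI$ this follows from Proposition \ref{prop3} (a).

\medskip

Let $\bar\nu\in\cI$ and suppose that $\rho^+>\bar\rho$. Pick $\nu\in\cI$ with $\nu<\bar\nu$ and $\rho(\nu)<\rho^+$, and take all $\nu_k=\nu$ and a small $\beta>0$. By \eqref{weights}, $p_m\to0$ almost surely as $N\to\infty$. Hence, the upper bound of Proposition \ref{prop2} and \eqref{statvel} yield
\[
\bar\nu-\nu\le2\beta+C_\beta\,\cD(m-1,\infty)^{1/2}.
\]
Letting $m\to\infty$ and then $\beta\to0$ gives a contradiction. The same argument with $\beta<0$ excludes $\rho^-<\bar\rho$. Consequently,
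\[
\max_{k\le6n}|X_k-X_1+\bar\rho k|=o(n)\quad\text{almost surely}.
\]
This implies condition (i) of Proposition \ref{prop3} (b). For $\beta>0$ we have
\begin{equation}\label{hard}
0\le\min_{m\le k\le N}\big(X_k+\psi(k-x)\big)-G_x\le\beta^{-1}\log(6n),
\end{equation}
so the first part of (ii) follows from \eqref{cone}. The second part follows from \eqref{statvel}. This proves the claim.

\medskip

\noindent\textbf{Step 4.} Put $A_{x,\ell}=\frac1\ell\sum_{i=x+1}^{x+\ell}U'(Y_i)$. Since $\alpha>2$ in \eqref{subseq}, Step 3 and the $L^2$ ergodic theorem imply
\[
\lim_{\ell\to\infty}\,\lim_{n\to\infty}\,\frac1n\sum_{x\in J_n}\ev\,(A_{x,\ell}-\bar\nu)^2=0.
\]
Let $\Lambda$ have the right endpoint $x\ge k_0$. For $i>x$, \eqref{ibp} gives $\ev[U'(Y_i)|Y_\Lambda]=\ev[\phi_i|Y_\Lambda]$. Therefore, for $x<l\le x+d$ and $\ell\ge d$,
\begin{equation}\label{flux}
\big\|\,\ev[U'(Y_l)-\bar\nu\,|\,Y_\Lambda]\,\big\|_2\le\|A_{x,\ell}-\bar\nu\|_2+\big(\ell\,\cD(x,x+\ell)\big)^{1/2}.
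\end{equation}
Thus, for $\nu=\bar\nu$, the right-hand side of \eqref{fisher} tends to zero along some sequence $N\to\infty$. With $m=1$ we conclude that $\phi_k=\bar\nu$ for every $k$. As noted after \eqref{ibp}, this means that $\bar\nu\in\mathcal N$ and that the law is $\Pi_{\bar\nu}$. \ep

\medskip

\noindent\textbf{Proof of Corollary \ref{cor}.} Every measure is now tempered, so Theorem \ref{thm1} applies. Conversely, let $\nu\in\mathcal N$ and replace $U_l'(Y_l)$ by $\nu$ for $l>K$. The first $K$ spacings then form a non-degenerate diffusion with bounded drift. By \eqref{rows} and \eqref{gen}, the marginal of $\Pi_\nu$ annihilates its generator and is therefore stationary (see \cite[Theorem 4.9.17]{EK}). As the drifts are bounded and continuous, these processes are tight, and their limit points as $K\to\infty$ solve \eqref{sde}. The same applies if $\nu$ is first chosen at random. Finally, applying this compactness argument to a solution shifted by a uniform time in $[0,T]$ shows that limit points of time averages are quasi-stationary. \ep

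\medskip

\noindent\textbf{Proof of Proposition \ref{prop1}.} We use the following theorem of Bogachev and R\"ockner \cite{BR} (see also \cite[Section 3.1]{BKRS}). Suppose that a probability measure $\varrho$ on a Euclidean space solves the stationary Fokker-Planck equation with a constant positive definite diffusion matrix and a drift in $L^2(\varrho)$. Then $\varrho$ has a weakly differentiable density, and $\nabla\varrho/\varrho$ belongs to the closure $\Gamma$ of $\{\nabla F:F\in C_c^\infty\}$ in $L^2(\varrho)$.

\medskip

This applies to the law $\varrho$ of $Y_\Lambda$, with the drift given by a conditional expectation. Hence, $\phi_k^\Lambda=U_k'(y_k)-\partial_k\varrho/(2\varrho)$ are effective forces. Their uniqueness is clear. The vector $(U_k'(y_k)-\nu)_{k\in\Lambda}$ is the square integrable gradient of a $C^1$ function. Truncating the values of that function, cutting off and mollifying shows that the vector lies in $\Gamma$. So $g\in\Gamma$. By \eqref{rows}, equation \eqref{inv} reads
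\[
\sum_{k,l\in\Lambda}\tilde r_{kl}\,\ev[g_l\,\partial_kF]=-\sum_{k\in\Lambda,\ l>N}\tilde r_{kl}\,\ev\big[(U_l'(Y_l)-\nu)\,\partial_kF\big],
\]
and we may replace $\nabla F$ by $g$. By Assumption \ref{asmpA} the left-hand side becomes
\[
\ev\sum_{k,l\in\Lambda}\tilde a_{kl}\,g_kg_l=\ev\sum_{k,l=m}^{N+1}a_{kl}\,(g_k-g_{k-1})(g_l-g_{l-1})\ge c_0\,\Sigma,
\]
where $\Sigma$ is the left-hand side of \eqref{fisher}. On the right-hand side only indices $N-d<k\le N<l\le N+d$ contribute, and for those $\|g_k\|_2^2\le d\,\Sigma$ because $g_{N+1}=0$. The Cauchy-Schwarz inequality gives \eqref{fisher}. \ep

\section{Rigidity}\label{sec_rig}

We begin with the key estimate. The idea is to move the mass $p_k$ to the right and to deposit it at a rate depending on the spacings it passes. The rate is a variant of the Stein kernel of $\pi_\nu$, chosen so that integration by parts produces a telescoping sum.

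\medskip

\noindent\textbf{Proof of Proposition \ref{prop2}. Step 1.} It suffices to prove the lower bound for $\beta>0$. Indeed, replacing $(Y_k,\phi_k,\nu_k,U(\cdot))$ by $(-Y_k,-\phi_k,-\nu_k,U(-\,\cdot))$ changes the sign of $\beta$ in \eqref{weights}. Reversing the order of the spacings also changes the sign of $\beta$, and it exchanges the two ends of the window. The latter operation replaces $\phi_k-\nu_k$ by $\phi_{k-1}-\nu_{k-1}$ in the sum, and the resulting difference is absorbed by $\mathcal E$.

\medskip

Let $\beta>0$ be so small that $\cK-\beta\subset\cI$. For $\nu\in\cK$ put $s=\rho(\nu)$ and $V(y)=2U(y)-2(\nu-\beta)y$. All constants below are uniform in $\nu\in\cK$. Since $\rho(\nu-\beta)>s$, we have $\int(z-s)e^{V(z)}\,\dd z\ge2c>0$. Choose a smooth $\chi:\rr\to[0,1]$ that vanishes near $+\infty$ and equals $1$ on a half-line $(-\infty,K]$. We take $K>\max_\cK\rho$ so large that $\int\chi(z)(z-s)e^{V(z)}\,\dd z\ge c$. Define
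\[
S(y)=e^{-V(y)}\int_y^\infty\chi(z)\,(z-s)\,e^{V(z)}\,\dd z.
\]
Then $S\ge0$, $S>0$ on $(-\infty,K]$, and $S$ vanishes near $+\infty$. For $y\le s$ we have $S(y)\ge c\,e^{-V(y)}$, which grows at least exponentially as $y\to-\infty$. Hence, for a small $\kappa>0$,
\begin{equation}\label{Slower}
S(y)\ge\kappa^2-\kappa\,(y-s),\qquad y\in\rr.
\end{equation}
Moreover, $S'+V'S=-\chi(y)(y-s)\ge-(y-s)$. For $\delta\in(0,1)$ set $\sigma=1-e^{-\delta S}$. Then
\[
\sigma'+V'\sigma=e^{-\delta S}\big[\delta\,(S'+V'S)+V'\,(e^{\delta S}-1-\delta S)\big].
\]
The last term in the brackets is non-negative near $-\infty$, where $V'>0$. It vanishes near $+\infty$ and is $O(\delta^2)$ on the remaining compact interval. Therefore, with $C_1$ independent of $\delta$,
\begin{equation}\label{stein}
\sigma'+V'\sigma\ge-(1-\sigma)\big[\delta\,(y-s)+C_1\delta^2\big].
\end{equation}
The equation for $S$ and \eqref{Slower} also give $|\sigma'|\le C(1+|U'|)$, which justifies the use of \eqref{ibp} below.

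\medskip

\noindent\textbf{Step 2.} Write $s_i=\rho(\nu_i)$, and write $\sigma_i$, $\sigma_i'$, $V_i'$ for the above functions with parameter $\nu_i$, evaluated at $Y_i$. Given the spacings, pick an index $I$ with law $(p_k)$. Starting from $I$, move to the right, stopping at each $i<N$ with probability $\sigma_i$ and at $N$ with probability one. Call the final position $I'$, and let $\mathbf P$, $\mathbf E$ refer to this auxiliary randomness only. Put
\[
q_i=\mathbf P(I\le i\le I')=\sum_{k=m}^ip_k\prod_{j=k}^{i-1}(1-\sigma_j),\qquad w_i=\mathbf P(I'=i).
\]
Thus, $w_N=q_N$, while for $i<N$ we have $w_i=q_i\sigma_i$ and $q_i(1-\sigma_i)=\mathbf P(I\le i<I')$.

\medskip

Let $\delta$ be so small that $\theta:=\kappa\delta/\beta<1$. By \eqref{Slower} and \eqref{weights}, $1-\sigma_j\le e^{-\kappa^2\delta}(p_{j+1}/p_j)^\theta$, and so
\[
p_k\prod_{j=k}^{k+\ell-1}(1-\sigma_j)\le e^{-\kappa^2\delta\ell}\,p_k^{1-\theta}\,p_{k+\ell}^\theta.
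\]
Summing over $k$ and using H\"older's inequality gives $\mathbf P(I'-I\ge\ell)\le e^{-\kappa^2\delta\ell}$. Summing instead over the pairs with $k+\ell=N$ bounds $q_N$. We obtain, for every configuration,
\begin{equation}\label{travel}
\sum_{i<N}q_i(1-\sigma_i)=\mathbf E[I'-I]\le\frac1{\kappa^2\delta},\qquad q_N\le\Big(1+\frac1{\kappa^2\delta}\Big)\,p_N^\theta.
\end{equation}
Next, since $\mathbf P(I=k,\,I'=k+\ell)\le p_k$,
\[
\mathbf E\Big[\frac{p_{I'}}{p_I}\,\frac1{(I'-I+2)^2}\Big]\le\sum_{\ell\ge0}\frac1{(\ell+2)^2}\sum_kp_{k+\ell}\le1.
\]
Two applications of Jensen's inequality now yield
\begin{equation}\label{tele}
\sum_{i<N}q_i(1-\sigma_i)(Y_i-s_i)=\frac1\beta\,\mathbf E\log\frac{p_{I'}}{p_I}\le\frac2\beta\,\log\Big(2+\frac1{\kappa^2\delta}\Big).
\end{equation}

\smallskip

\noindent\textbf{Step 3.} The function $q_i$ depends on $Y_i$ only through the weights $p_k$, so $|\partial_iq_i|\le\beta q_i$. Using \eqref{ibp}, and then \eqref{stein}, \eqref{travel} and \eqref{tele}, we find
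\[
\begin{split}
2\,\ev\sum_{i<N}w_i\,(\phi_i-\nu_i+\beta)&=\ev\sum_{i<N}\big[q_i\,(\sigma_i'+V_i'\sigma_i)+\sigma_i\,\partial_iq_i\big]\\
&\ge-\frac{2\delta}\beta\,\log\Big(2+\frac1{\kappa^2\delta}\Big)-\frac{C_1\delta}{\kappa^2}-\beta.
\end{split}
\]
Fix $\delta$ so small that the right-hand side is at least $-2\beta$. Then $\ev\sum_{i<N}w_i(\phi_i-\nu_i)\ge-2\beta$. As $w_N$ does not depend on $Y_N$, we also have
\[
\ev[w_N(\phi_N-\nu_N)]=\ev[w_N(U'(Y_N)-\nu_N)]\ge-C\,\ev\big[p_N^\theta\,(1+|U'(Y_N)|)\big].
\]
Finally,
\[
\sum_{k=m}^N(w_k-p_k)(\phi_k-\nu_k)=\sum_{i<N}q_i(1-\sigma_i)\big[(\phi_{i+1}-\phi_i)-(\nu_{i+1}-\nu_i)\big].
\]
By \eqref{travel} and the Cauchy-Schwarz inequality, the expected absolute value of this sum is at most $C\,\cD(m,N)^{1/2}+C\max_k|\nu_{k+1}-\nu_k|$. The three estimates together give the lower bound. \ep

\medskip

\noindent\textbf{Proof of Proposition \ref{prop3}. Step 1.} We pass to a subsequence with $Q_n\to Q$. Shift invariance is clear, and $\ev^Q\,U'(Y_0)^2\le M$ by Fatou's Lemma. Let $\mathcal C$ be the algebra generated by the functions $f(y_k)$ with $f'\in C_c^\infty(\rr)$. It is dense in $C([-\infty,\infty]^\zz)$. If $F\in\mathcal C$ does not depend on $y_j$, then by \eqref{ibp} the $Q_n$-expectation of $(U'(Y_0)-U'(Y_j))F+\frac12\partial_0F$ is $O(\cD(n,6n)^{1/2})$. This function is bounded in $L^2(Q_n)$ and continuous $Q$-almost everywhere, so its $Q$-expectation vanishes. Averaging over $j$ gives
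\begin{equation}\label{ibpQ}
\ev^Q\Big[(U'(Y_0)-\nu^*)\,F+\frac12\,\partial_0F\Big]=0,\qquad F\in\mathcal C.
\end{equation}
Now multiply $F$ by the average of the first $\ell$ shifts of some $H\in\mathcal C$. The derivative $\partial_0$ of that average is $O(1/\ell)$, and the average converges to the conditional expectation of $H$ given the invariant $\sigma$-algebra. As $H$ is arbitrary, \eqref{ibpQ} holds under almost every ergodic component of $Q$.

\medskip

Fix such a component, so that $\nu^*$ is a constant, and let $\lambda$ be the law of $Y_0$. By \eqref{ibpQ}, the restriction of $\lambda$ to $\rr$ has a density $h=c\,e^{2U(y)-2\nu^*y}$ with $c\ge0$. Both $h$ and $h'$ are integrable, so $h$ vanishes at infinity. Taking $F=f(y_0)$ with $f$ equal to $1$ near one end of $\rr$ and to $0$ near the other, we find that $\lambda$ can charge $\pm\infty$ only if $\nu^*=U'(\pm\infty)$. If $c>0$, then $\mathcal Z_{\nu^*}<\infty$. In all cases $\nu^*$ lies in the closure of $\cI$, which proves (a).

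\medskip

We record two consequences. If $\nu^*\in\cI$, then all spacings are finite, and \eqref{ibpQ} and its shifts show that the component is $\pi_{\nu^*}^{\otimes\zz}$. If $\nu^*=\inf\cI$, then $\lambda$ is a mixture of $\delta_{+\infty}$ and (when it exists) $\pi_{\nu^*}$, so its mean is well defined and larger than every $\rho(\nu)$, $\nu\in\cI$. The case $\nu^*=\sup\cI$ is symmetric. In particular, $Q$-almost no configuration contains both $+\infty$ and $-\infty$, and the averages of the spacings in either direction converge to a common limit $\rho^*\in[-\infty,\infty]$. To prove (b) it suffices to show that $\rho^*=\bar\rho$ almost surely.

\medskip

\noindent\textbf{Step 2.} We use the following claim, whose proof is deferred to Step 4. It also covers inflection points of $\rho$.

\medskip

\noindent\textbf{Claim 1.} For all sufficiently small $\eta>0$ there are $\tau_-\in(\bar\nu-\eta,\bar\nu)$ and $\tau_+\in(\bar\nu,\bar\nu+\eta)$ such that each of the functions $\nu\mapsto\rho(\nu)-\rho(\tau_\pm)-\rho'(\tau_\pm)(\nu-\tau_\pm)$ has a constant sign on $\cK:=[\bar\nu-\eta,\bar\nu+\eta]$ and vanishes there only at $\tau_\pm$.

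\medskip

Fix such an $\eta$ and let $f_\pm$ be the absolute values of these functions. On $\cK$ they are linear combinations of $1$, $\nu$ and $\rho(\nu)$. For $L\in\nn$ consider the three profiles
\begin{equation}\label{profiles}
\nu_z=\bar\nu-\eta\,\max\big(-1,\min(1,z/L)\big),\qquad \nu^-_z=\max(\nu_z,\tau_-),\qquad \nu^+_z=\min(\nu_z,\tau_+).
\end{equation}
For a small $\beta>0$ and the first profile, define
\[
\langle f\rangle=\frac1n\sum_{x\in J_n}\ev\sum_kp_k^x\,f(\nu_{k-x}).
\]
Define $\langle f\rangle_\pm$ in the same way for the other two profiles, each with its own weights.

\medskip

We have $p_k^x\le p_k^x/p_x^x=e^{-\beta(X_k-X_x+\psi(k-x))}$. By (i) and \eqref{cone}, $p_m^x$ and $p_N^x$ therefore tend to zero in probability, uniformly in $x\in J_n$. By the choice of $m$ and $N$, the boundary terms in Proposition \ref{prop2} vanish in the limit. That proposition and (ii) give
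\[
\limsup_n|\langle\nu\rangle-\bar\nu|\le2\beta+C_\beta/L.
\]
On the other hand,
\[
G_x-G_{x+1}=\frac1\beta\log\sum_kp_k^x\,e^{\beta\rho(\nu_{k-x-1})}=\sum_kp_k^x\,\rho(\nu_{k-x})+O(\beta+1/L),
\]
with a deterministic error bound depending only on $\cK$. The average of the left-hand side over $x\in J_n$ is $(G_{3n}-G_{4n})/n$. It is bounded and tends to $\bar\rho$ in probability by (i) and (ii). Hence, $\limsup_n|\langle\rho\rangle-\rho(\bar\nu)|\le C(\beta+1/L)$. Both estimates hold for all three profiles, and so
\begin{equation}\label{same}
\limsup_n\big|\langle f_\pm\rangle-\langle f_\pm\rangle_\pm\big|\le C\beta+C_\beta/L,
\end{equation}
where $C$ depends on neither $\beta$ nor $L$.

\medskip

\noindent\textbf{Step 3.} Compare the profiles $\nu$ and $\nu^-$. The unnormalized weights $e^{-\beta(X_k+\psi(k-x))}$ agree at the indices $k$ with $\nu_{k-x}\ge\tau_-$, and elsewhere those of $\nu^-$ are at least as large. At the former indices the normalized weights of $\nu^-$ are therefore at most $p_k^x$. At the latter indices $f_-(\nu^-_{k-x})=f_-(\tau_-)=0$. As $f_-\ge0$, it follows that
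\[
\langle f_-\rangle-\langle f_-\rangle_-\ \ge\ f_-(\bar\nu-\eta)\,\frac1n\sum_{x\in J_n}\ev\sum_{k\ge x+L}p_k^x.
\]

For $\nu^+$ the same comparison holds, with a shift of one index. The unnormalized weights agree whenever $\nu_{k-x}\le\tau_+$, since for $k<x$ they involve only $\nu_{k-x},\ldots,\nu_{-1}$. This bounds the mass of $\{k\le x-L\}$ by a multiple of $\langle f_+\rangle-\langle f_+\rangle_+$. Given $\epsilon>0$, we can thus use \eqref{same} to choose first $\beta$ and then $L$ such that
\[
\limsup_n\ \frac1n\sum_{x\in J_n}\ev\sum_{|k-x|\ge L}p_k^x\le\epsilon.
\]

For $x$ uniform in $J_n$, with asymptotic probability at least $1-2\epsilon$ there is then a $z$ with $|z|<L$ and $p^x_{x+z}\ge1/(4L)$. Fix $R\in\nn$ and put $C'=\beta^{-1}\log(4L)$. By \eqref{weights}, for such a $z$ and large $n$ the sequence $y_i=Y_{x+i}$ satisfies
\[
\sum_{i=z}^{z+j-1}y_i\le j\,\rho(\bar\nu-\eta)+C',\qquad \sum_{i=z-j}^{z-1}y_i\ge j\,\rho(\bar\nu+\eta)-C',\qquad 1\le j\le R.
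\]
By Step 1 these sums are continuous at $Q$-almost every point. The Portmanteau Theorem shows that, with $Q$-probability at least $1-2\epsilon$, the inequalities hold for some $|z|<L$. Letting $R\to\infty$, we obtain
\[
Q\big(\rho(\bar\nu+\eta)\le\rho^*\le\rho(\bar\nu-\eta)\big)\ge1-2\epsilon.
\]
Since $\epsilon$ and $\eta$ are arbitrarily small, $\rho^*=\bar\rho$ almost surely.

\medskip

\noindent\textbf{Step 4.} It remains to prove Claim 1. As $\rho$ is analytic and not affine, $\rho(\bar\nu+z)=\bar\rho+\rho'(\bar\nu)z+cz^j+O(z^{j+1})$ for some $j\ge2$ and $c\ne0$. For $\tau=\bar\nu+\eta u$ and $\nu=\bar\nu+\eta z$, Taylor's formula with integral remainder gives
\[
\frac{\rho(\nu)-\rho(\tau)-\rho'(\tau)(\nu-\tau)}{c\,\eta^{j-2}\,(\nu-\tau)^2}\ \longrightarrow\ P(u,z):=\frac{z^j-u^j-ju^{j-1}(z-u)}{(z-u)^2}
\]
as $\eta\downarrow0$, uniformly on $[-1,1]^2$. Both sides are extended to the diagonal by continuity. For $u=1$ and $-1\le z<1$ the numerator of $P$ equals $j\int_z^1(1-t^{j-1})\,\dd t>0$, and $P(1,1)=j(j-1)/2>0$. Also, $P(-u,-z)=(-1)^jP(u,z)$. Hence, for some $u_0\in(0,1)$, the polynomials $P(\pm u_0,\cdot)$ have no zeros in $[-1,1]$. We may take $\tau_\pm=\bar\nu\pm u_0\eta$. \ep

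\section{Convergence}\label{sec_conv}

The output theorem is the mirror image of the classification, with the distant particles now located downstream.

\medskip

\noindent\textbf{Proof of Theorem \ref{thm2}. Step 1.} Let $\rho^\pm$ be the upper and lower limits of $(Y_{-1}+\cdots+Y_{-n})/n$. As in Step 1 of the proof of Theorem \ref{thm1}, they are conserved, and almost every conditional law given $(\rho^+,\rho^-)$ satisfies \eqref{inv} for functions of $Y_k$, $k\le-1$. The family $Y_0(t)$, $t\ge0$ is tight and $U'$ is bounded, so $(X_0(t)-X_0(0))/t\to\bar\nu$ in $L^1$. The conditional expectation of this quotient is $\ev[U'(Y_0)|\rho^+,\rho^-]$ for every $t$. Thus, under almost every conditional law, all particles have the mean velocity $\bar\nu$. We fix such a law.

\medskip

Proposition \ref{prop1} with $N=-1$ and $m\to-\infty$ gives effective forces for $(Y_k)_{k\le-1}$ with $\cD(-\infty,-1)<\infty$. If $\rho^+>\rho(\nu)$ for some $\nu\in\cI$, $\nu<\bar\nu$, take all $\nu_k=\nu$ and a small $\beta<0$. Then $p_N\to0$ as $m\to-\infty$. The lower bound of Proposition \ref{prop2} and \eqref{vel} give
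\[
\bar\nu-\nu\le2|\beta|+C_\beta\,\cD(-\infty,N+1)^{1/2},
\]
which is impossible for small $|\beta|$ and $N\to-\infty$. Likewise, $\rho^-\ge\bar\rho$. As before, Proposition \ref{prop3} (b) now applies, this time to the spacings $Y_{k-7n}$, $n\le k\le6n$.

\medskip

\noindent\textbf{Step 2.} By \eqref{flux}, for every $\epsilon>0$ there is an $N$ such that the right-hand side of \eqref{fisher} with $\nu=\bar\nu$ is at most $\epsilon$ for \textit{all} $m\le N$. Since $g_{m-1}=0$, we get $\|\phi^\Lambda_k-\bar\nu\|_2^2\le j\epsilon$ for $m\le k<m+j\le N$. Hence, every limit point on $[-\infty,\infty]^j$ of the laws of $(Y_m,\ldots,Y_{m+j-1})$ as $m\to-\infty$ satisfies \eqref{ibpQ} in each coordinate, with $\nu^*=\bar\nu$. As shown after \eqref{ibpQ}, such a limit point equals $\pi_{\bar\nu}^{\otimes j}$. Dominated convergence removes the conditioning.

\medskip

Finally, $U'$ is bounded and Lipschitz. Gronwall's inequality shows that deleting the drift of $X_{-n+j}$ changes $X_{-n}$ on $[0,T]$ by at most $C_T^j/j!$. After this deletion, $X_{-n}-X_{-n}(0)$ is a continuous function of $j$ initial spacings and $j+1$ Brownian motions independent of them. So $X_{-n}-X_{-n}(0)$ converges in law to the displacement of the first particle of \eqref{sde} started from $\pi_{\bar\nu}^{\otimes\nn}$. That is the required Brownian motion by \cite[Theorem 1.8]{Sh} with $K=1$, applied to the potential $U(y)-\bar\nu y$ and the common drift $\bar\nu$. \ep

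\begin{rmk}
A stationary regime exists whenever the input is independent of the $B_k$, has stationary increments, and satisfies $X_1(t)/t\to\bar\nu\in\cI$ almost surely as $|t|\to\infty$. Indeed, if $U'\le\bar\nu-\epsilon$ on $[K,\infty)$, then
\[
Y_0(t)\le\max(K,Y_0(0))+\sup_{0\le s\le t}\big[B_0(t)-B_0(s)-X_1(t)+X_1(s)+(\bar\nu-\epsilon)(t-s)\big].
\]
Together with the symmetric lower bound this shows that $Y_0(t)$, $t\ge0$ is tight. Time averaging yields a stationary $Y_0$, and the argument can be repeated with the input $X_0$.
\end{rmk}

\noindent\textbf{Proof of Theorem \ref{thm3}. Step 1.} The solution is obtained by Picard iteration and is stationary in $k$ at every time. Let $Y^{(K)}$ be the system of the first $K$ spacings in which $U'(Y_l)$ is replaced by $\bar\nu$ for $l>K$. It preserves $\pi_{\bar\nu}^{\otimes K}$. By Gronwall's inequality, $\|Y_k^{(K)}(t)-Y_k(t)\|_2\to0$ as $K-k\to\infty$, locally uniformly in $t$.

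\medskip

Let $H_K(t)$ be the relative entropy of the law of $Y^{(K)}(t)$ with respect to $\pi_{\bar\nu}^{\otimes K}$. We first note that $H_K(1)\le CK$. Indeed, given the initial condition, Girsanov's Theorem for the $K+1$ particles bounds the entropy relative to the driftless Gaussian law by a quantity of mean at most $CK$. The Gaussian density is at most $C^K$, because $\det(\tilde a_{kl})_{k,l\le K}\ge c_0^K(K+1)$. Since also $|U(y)|\le C(1+y^2)$, the bound follows from the convexity of entropy.

\medskip

If $f_t$ is the density of $Y^{(K)}(t)$ with respect to $\pi_{\bar\nu}^{\otimes K}$, the classical entropy dissipation inequality for a non-degenerate diffusion with Lipschitz drift reads
\[
H_K(t)+\frac12\int_1^t\ev\sum_{k,l\le K}\tilde a_{kl}\,\partial_k\log f_s\,\partial_l\log f_s\,\dd s\le H_K(1),\qquad t\ge1.
\]
The effective forces of $Y^{(K)}(s)$ are $\phi^{(K)}_k(s)=\bar\nu-\frac12\partial_k\log f_s$. Hence, the measures
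\[
\frac1K\sum_{k<K}\ev\big(\phi^{(K)}_{k+1}(s)-\phi^{(K)}_k(s)\big)^2\,\dd s
\]
on $[1,\infty)$ have bounded mass. Let $\mathfrak m$ be a vague limit point. Write $\ev^{s,t}$ for the expectation under the law of the solution at a uniform time in $[s,t]$. Averaging \eqref{ibp} for $Y^{(K)}$ over time and over spatial shifts and letting $K\to\infty$, we get
\[
\Big|\ev^{s,t}\Big[\big(U'(Y_{k+1})-U'(Y_k)\big)F+\frac12(\partial_{k+1}-\partial_k)F\Big]\Big|^2\le\frac{\mathfrak m([s,t])}{t-s}\,\ev^{s,t}F^2,\qquad 1\le s<t,
\]
for all smooth cylinder functions $F$ that are bounded together with their derivatives. Let $\xi_k\in L^2$ be the Riesz representative of the functional on the left. For any $K$, the variables $\phi_k=U'(Y_{K+1})-\sum_{j=k}^K\xi_j$ are effective forces for $Y_1,\ldots,Y_K$ under $\ev^{s,t}$, and
\begin{equation}\label{Dtime}
\cD(1,K)\le K\,\mathfrak m([s,t])/(t-s).
\end{equation}

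The function $W(y)=U(y)-\bar\nu y$ is bounded above and has a Lipschitz derivative, so $(W')^2\le C(\sup W-W)$. Thus, $e^{c(U')^2}$ is $\pi_{\bar\nu}$-integrable for a small $c>0$. The entropy inequality and $H_K(t)\le CK$ give $\sup_{k,t}\ev\,U'(Y_k(t))^2<\infty$. In particular, $\|X_k(t)-X_k(0)\|_2\le C(1+t)$.

\medskip

\noindent\textbf{Step 2.} Assume $X_1(0)=0$ and put $T_0=T^{1/4}$. By the ergodic theorem and the finiteness of $\mathfrak m$, we can choose $n=n(T)\le T^{5/4}$ with $n/T\to\infty$ so slowly that
\[
\frac nT\,\mathfrak m([T_0,\infty))\to0,\qquad \ev\max_{k\le6n}|X_k(0)+\bar\rho k|=o(T).
\]
Since $T_0\sqrt n=o(T)$, Step 1 yields
\begin{equation}\label{start}
\ev\max_{k\le6n}|X_k(T_0)+\bar\rho k|=o(T),\qquad \sup_{t\le2T}\,\max_{k\le6n}\,\ev\,|X_k(t)+\bar\rho k|=o(n).
\end{equation}
Take $m=2n$ and $N=6n$. The estimates below are uniform in $3n\le x\le4n$ and $T\le t\le2T$.

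\medskip

Let $G^-_x\le X_x$ be formed with the first profile in \eqref{profiles} and a small $\beta>0$. Let $G^+_x\ge X_x$ be formed with the reflected sequence $(\nu_{-z})$ and $-\beta$. By \eqref{cone}, \eqref{hard}, their mirror images and \eqref{start}, we have $\ev\,G_x^\pm(T_0)=-\bar\rho x+o(T)$, and the weights at $m$ and $N$ tend to zero in probability, uniformly over times up to $2T$. We apply It\^o's formula, \eqref{vel} and Proposition \ref{prop2} under $\ev^{T_0,t}$. In view of \eqref{Dtime} this gives
\[
\big|\ev\,G^\pm_x(t)+\bar\rho x-\bar r\bar\nu t\big|\le2\bar r\,T\,\big(\eta+2\beta+C_\beta/L\big)+o(T).
\]
The bracket can be made arbitrarily small. Therefore $\ev\,X_x(t)=-\bar\rho x+\bar r\bar\nu t+o(T)$, and $\ev[X_x(t)-G_x^-(t)]$ is at most an arbitrarily small multiple of $T$ for large $T$.

\medskip

Now fix any profile and any $\beta>0$, and let $G_x$ be the associated smoothed minimum. For small $\eta$ its cone lies above the cone of $G_x^-$, up to an additive constant. So $G_x^--O(\log n)\le G_x\le X_x$ by \eqref{hard}. It follows that
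\begin{equation}\label{end}
\ev\,|G_x(t)-X_x(t)|=o(T),\qquad \ev\,[G_x(2T)-G_x(T)]=\bar r\bar\nu\,T+o(T).
\end{equation}

\smallskip

\noindent\textbf{Step 3.} Under $\ev^{T,2T}$, condition \eqref{hyp} holds by Step 1. Condition (i) of Proposition \ref{prop3} (b) holds by \eqref{start}, and condition (ii) by \eqref{end} and \eqref{vel}. By stationarity in $k$, the average of the laws of $Y(t)$ over $[T,2T]$ thus converges to $\Pi_{\bar\nu}$.

\medskip

Let $E_T\subset[T,2T]$ have Lebesgue measure at least $cT$. Any limit point of the averages over $E_T$ is shift invariant and bounded by $c^{-1}\Pi_{\bar\nu}$, so it equals $\Pi_{\bar\nu}$ by ergodicity. Consequently, for each $\epsilon>0$, the sets of $t\in[T,2T]$ on which $\ev\,F(Y(t))-\int F\,\dd\Pi_{\bar\nu}$ is above $\epsilon$, or below $-\epsilon$, have measure $o(T)$. Summing over dyadic intervals completes the proof. \ep

\section{Examples}\label{sec_ex}

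We close with systems that are not monotone, followed by the two examples of \cite{Sh}. Throughout, all $\mu_k=0$. Unless stated otherwise, $d=1$ and $a_{kl}=\frac12\mathbf 1_{k=l}$.

\begin{example}[Forces that are not monotone]
If $U$ is not concave, moving one particle to the right can push its neighbor to the left, and the usual comparison principle fails. Theorem \ref{thm1} applies to the double well $U(y)=-\lambda(y^2-1)^2$, where $\cI=\rr$, and to the Morse interaction $U(y)=\lambda(2e^{-y}-e^{-2y})$, where $\cI=(0,\infty)$, for every $\lambda>0$. For
\[
U'(y)=-\tanh y+f(y),
\]
with $f$ an arbitrary Lipschitz function vanishing at infinity, we have $\cI=(-1,1)$, and Corollary \ref{cor} and Theorems \ref{thm2} and \ref{thm3} apply as well. No smallness of $f$ is needed.
\end{example}

\begin{example}[O'Connell-Yor polymer and longer ranges]\label{exOY}
Let $U(y)=-\frac12e^{-y}$. Every quasi-stationary measure with $\sup_k\ev\,e^{-\alpha Y_k}<\infty$ for some $\alpha>2$ is a mixture of laws under which the $e^{-Y_k}$ are independent $\mathrm{Gamma}(2\nu)$ variables, $\nu>0$. The same holds for the systems of range $d=2$ with
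\[
r_{(k+1)k}=\lambda,\qquad a_{kk}=\frac{1+\lambda}2,\qquad a_{k(k+1)}=\frac\lambda2,\qquad a_{kl}=0\ \text{ for }|k-l|\ge2,
\]
which satisfy Assumption \ref{asmpA} for $-\frac13<\lambda<1$.

\medskip

At $\lambda=1$, condition \eqref{skew} still holds and all finite sections of $(a_{kl})$ are non-degenerate, but uniform ellipticity fails. The even and the odd spacings then evolve as two independent systems of range one, and they can be given different parameters $\nu$. So Theorem \ref{thm1} does not hold under non-degeneracy alone.
\end{example}

\begin{example}[Logarithmic repulsion]
The $\beta$ analogues of Brownian TASEP in \cite{Sh} have positive spacings and $U(y)=c\log y$, with $c>\frac12$. The proof of Theorem \ref{thm1} carries over with $\cI=(0,\infty)$ and the following changes. In Proposition \ref{prop1}, the smooth truncations of $U$ are constant near $0$ and extend to $\rr$. In Proposition \ref{prop2}, $S(y)$ is of order $y^{-2c}$ at $0$, so $\sigma$ extends to a $C^1$ function equal to $1$ on $(-\infty,0]$. For the reflected potential, $\chi$ is taken to vanish near the endpoint $0$. In Proposition \ref{prop3} one works on $[0,\infty]^\zz$, where $U'(0)=\infty$ excludes mass at $0$. Hence, every quasi-stationary measure with $\sup_k\ev\,Y_k^{-\alpha}<\infty$ for some $\alpha>2$ is a mixture of laws with independent Gamma spacings of shape $2c+1$ and a common rate.
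\end{example}

\end{document}
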